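# Logarithmic law of large correlation matrices down to exponentially small levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\hat R$ be the sample correlation matrix of $n$ observations on $p$ independent variables, with i.i.d. standardized entries distributed as $\xi$ and $p/n\to\gamma\in(0,1)$. The limit law of $\log\det\hat R$ is known not to depend on $\xi$. We determine how far into the tails this pivotality extends. For each $\beta\in(0,1]$, the test based on the exact normal-theory critical values has size $(1+o(1))\alpha$ at all levels $\alpha=\exp(-o(n^\beta))$ if and only if $\mathbb E\exp(c|\xi|^\beta)<\infty$ for some $c>0$. Exponential tails thus give all levels $e^{-o(n)}$, and this range cannot be enlarged even for bounded data. The result follows from an invariance principle with relative error for smooth functions of $\hat R$, which covers linear spectral statistics for any $\gamma>0$. Cramér-type moderate deviation theorems follow as well. The data may be skewed or discrete, and may be centered by the sample mean.

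*AMS subject classifications:* 60B20, 60F10, 62H10, 62H15.

*Keywords:* sample correlation matrix, log determinant, linear spectral statistics, moderate deviations, relative error, universality.

## 1 Introduction

The determinant of the sample correlation matrix $\hat R$ is the likelihood ratio statistic for independence of the coordinates of a normal vector. Under this hypothesis it is a product of independent beta variables (Anderson, 2003), so exact critical values are available in any dimension. A basic question is whether they remain valid when the data are not normal.

At a fixed level the answer is well understood. Jiang and Yang (2013) proved a central limit theorem (CLT) for $\log\det\hat R$ under normality, and Gao et al. (2017) treated linear spectral statistics under four moments. Parolya, Heiny and Kurowicka (2021) allowed a general population correlation matrix. They pointed out that in the null case every trace of the underlying distribution disappears from the limit. Heiny and Parolya (2024) removed the fourth moment for symmetric data. Li et al. (2024, 2026) identified $t^3\,\mathbb P(|\xi|>t)\to0$ as the relevant tail condition. For square matrices with independent entries, the logarithmic law of Nguyen and Vu (2014) and Bao, Pan and Zhou (2015) now comes with optimal Berry–Esseen bounds (Liu et al., 2026).

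These results bound differences of probabilities. They do not justify a very small p-value, or a test repeated over many groups of variables. For that one needs ratios of tail probabilities. Fine results on the law of the determinant are available when it has an explicit product representation; see Jiang and Wang (2017), Grote, Kabluchko and Thäle (2019), Dal Borgo, Hovhannisyan and Rouault (2019) and Zhao (2026). Without one, much less is known. Concentration inequalities (Guionnet and Zeitouni, 2000) do not give sharp constants. The moderate deviation principle of Dembo, Guionnet and Zeitouni (2003) requires a Gaussian component and is logarithmic. Asymptotics for fixed powers of characteristic polynomials (Cipolloni and Landon, 2026) concern polynomially small probabilities. We know of no earlier relative-error theorem at exponentially small levels for spectral statistics of non-normal correlation matrices with $p$ proportional to $n$.

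In this paper we prove such a theorem, in the optimal range and under a necessary and sufficient tail condition. The equivalence resembles Linnik's description of zones of normal convergence for sums (Ibragimov and Linnik, 1971). Here, however, the reference is the exact law under normal data, and the zone extends beyond that of the normal approximation.

The proof also explains the pivotality. A smooth function of $\hat R$ is unchanged by rotating the sample and by rescaling a variable. We show that these two symmetries make all its low-order derivatives within one row of the data smaller than their natural size by a factor $n^{-1/2}$. This remains true after the law of the data has been tilted towards a rare event. It allows us to use Lindeberg's replacement method, in the spirit of Chatterjee (2006), with multiplicative errors. The idea of bounding the error of a comparison by the quantity being compared appears in Chen, Fang and Shao (2013) and Knowles and Yin (2017). For normal data we use the Stein kernel of Chatterjee (2009), much as Nourdin and Viens (2009) do.

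Section 2 states the results and Section 3 gives applications. The proofs are in Section 4, and Section 5 collects auxiliary lemmas.

## 2 Tail probabilities of the sample correlation matrix

Let $X=(x_{ij})$ be a $p\times n$ matrix of independent entries with mean zero and variance one. Its rows $x_1,\dots,x_p\in\mathbb R^n$ hold the observations on the $p$ variables. We treat two cases together:

$$\Pi=I,\ \ n'=n\quad\text{(non-centered)},\qquad \Pi=I-n^{-1}\mathbf 1\mathbf 1^\top,\ \ n'=n-1\quad\text{(centered)}.$$

Let $Y$ have rows $y_i=\Pi x_i/|\Pi x_i|$, with $y_i=0$ if $\Pi x_i=0$. The sample correlation matrix is $\hat R=YY^\top$. It is unchanged when a variable is rescaled by a positive factor and, in the centered case, when it is shifted. Throughout, $p=p_n$, limits are taken as $n\to\infty$, and $G$ is a $p\times n$ matrix of independent standard normal variables. Our tail condition is

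$$\mathbb E\exp(|x_{ij}|^\beta/M)\le2\quad\text{for all }i,j,\tag{2.1}$$

with fixed $\beta\in(0,1]$ and $M<\infty$.

For $p\le n'$ and normal data,

$$\log\det\hat R(G)\overset d=\sum_{k=1}^{p-1}\log B_k,\qquad B_k\sim\mathrm{Beta}\Big(\frac{n'-k}2,\frac k2\Big)\ \text{independent}.\tag{2.2}$$

Let $q_n(\alpha)$ be the $\alpha$-quantile of this law. The likelihood ratio test rejects independence when $\log\det\hat R\le q_n(\alpha)$.

**Theorem 2.1 (Logarithmic law at small levels).** *Let the $x_{ij}$ be i.i.d. copies of $\xi$, with $\mathbb E\xi=0$ and $\mathbb E\xi^2=1$. Let $p/n\to\gamma\in(0,1)$ and $\beta\in(0,1]$. In both the centered and the non-centered case, the following are equivalent.*

*(a) $\mathbb E\exp(c|\xi|^\beta)<\infty$ for some $c>0$.*

*(b) For every sequence $\alpha_n\in(0,1)$ with $\log(1/\alpha_n)=o(n^\beta)$,*

$$\mathbb P\big(\log\det\hat R\le q_n(\alpha_n)\big)/\alpha_n\to1 .$$

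*Under (a) there are $c,C>0$ such that, for large $n$ and all $\alpha\in[\exp(-cn^\beta),1)$,*

$$\left|\frac{\mathbb P(\log\det\hat R\le q_n(\alpha))}{\alpha}-1\right|+\left|\frac{\mathbb P(\log\det\hat R\ge q_n(1-\alpha))}{\alpha}-1\right|\le C\Big(\frac{\log(e/\alpha)}{n^\beta}\Big)^{1/5}.\tag{2.3}$$

**Remark 1.** The range $e^{-o(n)}$ obtained for $\beta=1$ is optimal, even among bounded distributions. If $\xi$ has an atom of mass $1-\delta$, then $x_1=x_2$, and hence $\det\hat R=0$, with probability at least $(1-\delta)^{2n}$. So for every $c>0$ there is a bounded $\xi$ for which the ratio in (b) tends to infinity at $\alpha_n=e^{-cn}$.

The determinant is one instance of a general principle. For a function $H$ on $\mathbb R^{p\times n}$, let $\|D^rH\|$ be the supremum of $|D^rH(Y)[A_1,\dots,A_r]|$ over all $Y$ and all matrices $A_s$ with Frobenius norm $\|A_s\|_F\le1$. We call a statistic $T=H(Y)$ **$K$-smooth** if $H\in C^9$ and

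- **(S1)** $H(DYO)=H(Y)$ for all orthogonal $O$ and all diagonal $D$ with entries $\pm1$;
- **(S2)** the gradient $\nabla H(Y)\in\mathbb R^{p\times n}$ has spectral norm at most $K$ for all $Y$, and $\|D^rH\|\le K$ for $2\le r\le9$.

Condition (S1) says that $T$ is a function of $\hat R$ that ignores the signs of the variables. It need not be a function of the eigenvalues.

**Theorem 2.2 (Invariance principle with relative error).** *Assume (2.1) and $p\le Kn$; the entries need not be identically distributed. Let $T$ be $K$-smooth with $\operatorname{Var}T(G)\ge\sigma_0^2>0$. There are $c,C,n_0$, depending only on $\beta,M,K,\sigma_0$, such that for $n\ge n_0$ and every $x$ with $\alpha:=\mathbb P(T(G)>x)\ge\exp(-cn^\beta)$,*

$$\left|\frac{\mathbb P(T(X)>x)}{\mathbb P(T(G)>x)}-1\right|\le C\Big(\frac{\log(e/\alpha)}{n^\beta}\Big)^{1/5}.\tag{2.4}$$

Since $-T$ is also $K$-smooth, both tails are covered. In a smaller zone the reference law may be replaced by the standard normal distribution function $\Phi$. Put

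$$\mu_n=\Big(p-n'+\frac12\Big)\log\Big(1-\frac{p-1}{n'}\Big)-(p-1)+\frac p{n'},\qquad \sigma_n^2=-2\log\Big(1-\frac{p-1}{n'}\Big)-\frac{2p}{n'} .$$

**Theorem 2.3 (Cramér-type theorem).** *Let $T=T_n$ satisfy the assumptions of Theorem 2.2 with fixed constants, and let $m_n,v_n^2$ be the mean and variance of $T(G)$. Alternatively, let $T=\log\det\hat R$ in the setting of Theorem 2.1(a), with $m_n=\mu_n$ and $v_n=\sigma_n$. If $x_n=o(\min\{n^{1/3},n^{\beta/2}\})$, then for either sign*

$$\sup_{0\le x\le x_n}\left|\frac{\mathbb P(\pm(T-m_n)/v_n>x)}{1-\Phi(x)}-1\right|\to0 .$$

**Remark 2.** (1) Up to $O(1/n)$, the sequences $\mu_n$ and $\sigma_n^2$ are those of Parolya, Heiny and Kurowicka (2021) in the null case. Their CLT, which needs only four moments, corresponds to bounded $x$.

(2) The third cumulant of (2.2) has exact order $1/n$. The normal approximation therefore cannot be expected to hold beyond $x=o(n^{1/3})$, that is, beyond levels $\exp(-o(n^{2/3}))$. For $\beta=1$, Theorem 2.1 reaches $x=o(\sqrt n)$. Thus the corrections to normality in this larger zone are themselves free of the distribution of the data.

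## 3 Applications

### 3.1 Testing independence in many groups

Suppose $N$ possibly overlapping groups of $p$ variables are tested for independence, each at level $a/N$ with the critical value from (2.2). Assume that the groups satisfying the null hypothesis follow the model of Theorem 2.1(a). By (2.3) and the union bound, the probability of any false rejection is at most $a+o(1)$ whenever $\log N=o(n^\beta)$. An additive error bound, even one of order $1/n$, would justify only $N=o(n)$.

If (a) fails, the proof of Theorem 2.1 gives a sequence $N$ with $\log N=o(n^\beta)$ for which the expected number of false rejections under the global null is unbounded.

### 3.2 Linear spectral statistics

**Corollary 3.1.** *Let the entries be i.i.d., let $p/n\to\gamma\in(0,\infty)$, and let $T=\operatorname{tr}f(\hat R)$ with $f\in C^\infty([0,\infty))$. Suppose that $T(G)$, suitably centered, has a non-degenerate limit law. Then (2.4) holds for $\pm T$*

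*(i) under (2.1), if $f$ has compact support;*

*(ii) with $\beta=1$ and for every such $f$, if the entries are subgaussian.*

*Proof.* In (i), $T$ is $K$-smooth by Lemma 5.3, and its variance under normality is bounded below by Fatou's lemma. In (ii), outside an event of probability $Ce^{-cn}$ we have $\|X\|\le C\sqrt n$ (Rudelson and Vershynin, 2009, Proposition 2.3) and $\min_i|\Pi x_i|^2\ge n/2$ (see (4.1)). There $\|\hat R\|\le2C^2$. The same holds for $G$, so we may cut off $f$ and apply (i). ∎

For example, the statistic $\operatorname{tr}\hat R^2$ of Schott (2005), which can be used when $p>n$, has asymptotically distribution-free p-values at all levels $e^{-o(n)}$ for subgaussian data.

## Conclusions

For independent variables, smooth statistics of a large sample correlation matrix are pivotal in the sense of ratios of tail probabilities. For the log determinant, the attainable levels are determined by the tails of the data, up to the barrier $e^{-o(n)}$. We do not treat the log determinant at $\gamma=1$, where the singularity of the logarithm meets the spectrum, or correlated populations. The exponent $1/5$ in the error bounds has not been optimized.

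## 4 Proofs of the main results

Constants $c,C$ depend only on the fixed parameters and on any exponent $q$ that appears. We write $A\lesssim B$ for $A\le CB$ and take $n$ large. We enlarge $M$ so that the standard normal law satisfies (2.1).

### 4.1 Regularization

Fix a smooth $\rho:[0,\infty)\to[1/2,\infty)$ with $\rho(t)\ge\sqrt t$, and with equality for $t\ge1/2$. The map $N(z)=z/\rho(|z|^2)$ sends $\mathbb R^n$ into the unit ball and commutes with orthogonal maps. Its derivatives of orders $1,\dots,9$ are bounded independently of $n$. For a matrix $Z$ with rows $z_i$, let $\tilde H(Z)$ be $H$ evaluated at the matrix with rows $N(z_i)$, and put

$$S(X)=\tilde H(X\Pi/\sqrt n).$$

The function $\tilde H$ satisfies (S1), and $S=T$ when all $|\Pi x_i|^2\ge n/2$. Chernoff's bound gives $\mathbb P(|x_i|^2<3n/4)\le e^{-cn}$, and Lemma 5.4 controls the row means. Hence

$$\mathbb P\big(\min_i|\Pi x_i|^2<n/2\big)\le Ce^{-cn^\beta}.\tag{4.1}$$

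For $X=G$ the bound is $Ce^{-cn}$.

**Lemma 4.1.**

*(a) $\|D^r\tilde H\|\lesssim1$ for $2\le r\le9$, and the rows of $\nabla\tilde H$ have bounded length. Hence $\|D^rS\|\lesssim n^{-r/2}$ for these $r$, and the rows of $\nabla S$ have length $\lesssim n^{-1/2}$.*

*(b) Changing one row of $X$ changes $S$ by at most $2K$.*

*(c) The columns of $\nabla S$ satisfy $|\nabla S\,e_j|\lesssim n^{-1/2}(1+n^{-1/2}|X\Pi e_j|)$.*

*Proof.* The rows $\nabla_iH$ of $\nabla H$ have length at most $K$. This gives (b) and the bound on the rows of $\nabla\tilde H$. In the chain rule for $D^r\tilde H[A_1,\dots,A_r]$, the terms containing $D^kH$ with $k\ge2$ are bounded by (S2). The remaining term is at most $CK\sum_i\prod_s|A_s^\top e_i|\le CK\prod_s\|A_s\|_F$, since $r\ge2$. This proves (a).

Finally, $\nabla\tilde H=D_1\nabla H-D_2Z$, where $D_1,D_2$ are diagonal with entries $1/\rho$ and $2\rho'\rho^{-2}\langle z_i,\nabla_iH\rangle$, and $\rho,\rho'$ are evaluated at $|z_i|^2$. These entries are bounded. Since $\nabla S=n^{-1/2}\nabla\tilde H\,\Pi$, (c) follows. ∎

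The core of the paper is the following comparison.

**Proposition 4.2.** *Assume (2.1), $p\le Kn$, (S1) and (S2). There are $c,C>0$ such that, if $0<\lambda\le cn^{\beta/2}$ and $\psi\in C^6(\mathbb R)$ is positive with $|\psi^{(k)}|\le\lambda^k\psi$ for $1\le k\le6$, then*

$$\left|\frac{\mathbb E\psi(S(X))}{\mathbb E\psi(S(G))}-1\right|\le\frac{C\lambda}{\sqrt n}.$$

Its proof occupies Sections 4.2–4.4. There we write $\Psi=\psi(S)$ and $\varepsilon=\lambda/\sqrt n\le c$, and we use the tilted norms

$$\|V\|_q=\big(\mathbb E[\Psi|V|^q]/\mathbb E\Psi\big)^{1/q}.$$

### 4.2 Resampling under the tilted law

By Lemma 4.1, changing one entry by $h$ changes $S$ by at most $C\min\{|h|/\sqrt n,1\}\le C|h|^\beta n^{-\beta/2}$. If $c$ is small, $\Psi$ therefore changes by a factor of at most $\exp(|h|^\beta/(8M))$.

Call a function $W\ge0$ *tame* in an entry $x$ if changing $x$ by $h$ multiplies $W$ by at most $C(1+|h|)^C\exp(|h|^\beta/(4M))$. Both $\Psi$ and $\Psi^2$ are tame. Let $\mathbb E_x$ denote integration over $x$ alone. For tame $W$ and fixed $k$,

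$$\mathbb E_x\Big[(1+|x|)^k\sup_{|t|\le|x|}W|_{x=t}\Big]\lesssim W|_{x=0}\lesssim\mathbb E_xW.\tag{4.2}$$

The first inequality follows from (2.1), and the second from $\mathbb P(|x|\le2)\ge3/4$.

A *block* $B$ is either a row of $X$ or the submatrix $X_J$ formed by a set $J$ of at most five columns. It has $|B|\lesssim n$ entries. Let $\mathbb E_B$ and $\operatorname{Var}_B$ refer to integration over these entries under their original law. Suppose that for each entry $l\in B$ we have $(\partial_lV)^2\le W_l$, with $W_l$ tame in that entry. The Efron–Stein inequality and (4.2) give

$$\operatorname{Var}_BV\le\sum_{l\in B}\mathbb E_B\big(V-V|_{x_l=0}\big)^2\lesssim\sum_{l\in B}\mathbb E_BW_l.\tag{4.3}$$

Put $b_J=n^{-1}\sum_{j\notin J}Xe_j$ in the centered case and $b_J=0$ otherwise. This vector does not depend on $X_J$.

**Lemma 4.3.** *If $B$ is a row, or if $B=X_J$ and $|b_J|^2\le n$, then*

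$$\mathbb E_B\Psi^2\le2(\mathbb E_B\Psi)^2.$$

*Moreover $\|\,|b_J|\,\|_q\lesssim1$ for each $q\ge2$.*

*Proof.* Since $|\partial_l^2S|\lesssim1/n$, the function $W_l=\lambda^2\Psi^2((\partial_lS)^2+n^{-2})$ is tame. By (4.3),

$$\operatorname{Var}_B\Psi\lesssim\lambda^2\,\mathbb E_B\big[\Psi^2(|\nabla_BS|^2+n^{-1})\big].$$

For a row, $|\nabla_BS|^2\lesssim1/n$. For $B=X_J$, Lemma 4.1(c) gives

$$|\nabla_BS|^2\lesssim n^{-1}\big(1+\|X_J\|_F^2/n+|b_J|^2/n\big),$$

and $\mathbb E_B[\Psi^2x_l^2]\lesssim\mathbb E_B\Psi^2$ by (4.2). In both cases $\operatorname{Var}_B\Psi\le C\varepsilon^2\mathbb E_B\Psi^2$. This proves the first claim when $c$ is small.

Let $B$ be row $i$. The $i$th coordinate $b$ of $b_J$ satisfies $\mathbb E_B|b|^{2q}\lesssim n^{-q}$ by Rosenthal's inequality. By Cauchy–Schwarz and the first claim, $\mathbb E_B[\Psi|b|^q]\lesssim n^{-q/2}\mathbb E_B\Psi$. Thus $\|b^2\|_{q/2}\lesssim1/n$, and we sum over the $p$ coordinates. ∎

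Let $V^B$ denote the expectation of $V$ when the entries of $B$ are replaced by independent standard normal variables. It is a function of the entries outside $B$.

**Lemma 4.4.** *Suppose that $|V|\lesssim1$ and $\|D^kV\|\lesssim n^{-k/2}$ for $k=1,2,3$. Then $\|V-V^B\|_q\lesssim n^{-1/2}$ for every block $B$ and every $q\ge2$.*

*Proof.* Fix the entries outside $B$ and put $v=\sqrt n\,(V-V^B)$. Then $|\nabla_Bv|\lesssim1$, $|\partial_l^2v|\lesssim n^{-1/2}$ and $|\partial_l^3v|\lesssim n^{-1}$. Replacing the entries of $B$ one at a time by normal variables, and using Taylor's formula, gives $|\mathbb E_Bv|\lesssim|B|/n\lesssim1$.

Let $m_k=\mathbb E_B(1+v^2)^k$. Inequality (4.3) with $W_l=(\partial_lv)^2+1/n$ gives $m_1\lesssim1$. For an integer $k\ge2$, apply (4.3) to $(1+v^2)^{k/2}$ with $W_l=k^2(1+v^2)^{k-1}((\partial_lv)^2+1/n)$. This gives

$$m_k\le m_{k/2}^2+Cm_{k-1}\le m_{k-1}^2+Cm_{k-1}.$$

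By induction all $m_k$ are bounded.

Whenever the first claim of Lemma 4.3 applies, Cauchy–Schwarz gives $\mathbb E_B[\Psi|v|^q]\lesssim\mathbb E_B\Psi$. On the remaining event $\{|b_J|^2>n\}$ we use $|v|\lesssim\sqrt n$. This event has tilted probability $\lesssim n^{-q/2}$, by Markov's inequality and the second claim of Lemma 4.3. ∎

### 4.3 The derivatives within a row are small

Fix a row $i$. For a multi-index $\nu\in\mathbb N_0^n$ of order $r=|\nu|\in\{1,\dots,6\}$, put

$$U_\nu=n^{r/2}\prod_j\partial_{ij}^{\nu_j}\,S .$$

By Lemma 4.1, $U_\nu$ satisfies the assumptions of Lemma 4.4. In particular it is bounded. The symmetries of $S$ give more.

**Lemma 4.5.** *If $\nu$ has at most two non-zero coordinates, then $\|U_\nu\|_q\lesssim n^{-1/2}$ for every $q\ge2$.*

*Proof.* **Step 1: rotations.** Let $J$ contain the support of $\nu$, with $|J|\le5$. Define a symmetric $r$-linear form on $\mathbb R^J\subset\mathbb R^n$ by

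$$\mathcal U_X[w_1,\dots,w_r]=D^r\tilde H(X\Pi/\sqrt n)\,[e_iw_1^\top\Pi,\dots,e_iw_r^\top\Pi].$$

Its entries in the coordinate basis are the $U_{\nu'}$ with $|\nu'|=r$ and $\nu'$ supported in $J$.

Let $O$ be an orthogonal map of $\mathbb R^J$, extended by the identity. By (S1),

$$\mathcal U_X[w_1,\dots]=D^r\tilde H(X\Pi O/\sqrt n)[e_iw_1^\top\Pi O,\dots],$$

while by definition

$$\mathcal U_{XO}[O^\top w_1,\dots]=D^r\tilde H(XO\Pi/\sqrt n)[e_iw_1^\top O\Pi,\dots].$$

In the non-centered case these are equal. In the centered case,

$$\Pi O-O\Pi=n^{-1}\big((O\mathbf 1-\mathbf 1)\mathbf 1^\top-\mathbf 1(O^\top\mathbf 1-\mathbf 1)^\top\big),$$

where $O\mathbf 1-\mathbf 1$ and $O^\top\mathbf 1-\mathbf 1$ are bounded vectors supported in $J$. Hence $\|\Pi O-O\Pi\|\lesssim n^{-1/2}$ and

$$\|X(\Pi O-O\Pi)\|_F\lesssim n^{-1/2}\|X_J\|_F+|b_J|.$$

By Lemma 4.1(a), for unit vectors $w_s$ the two forms differ by at most $Cn^{-1/2}(1+n^{-1/2}\|X_J\|_F+|b_J|)$.

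Now let $B=X_J$ and integrate over a standard normal $X_J$, whose law is invariant under $O$. Averaging also over Haar-distributed $O$ shows that the form $\mathcal U^B$ is within $Cn^{-1/2}(1+|b_J|)$ of a symmetric form invariant under all orthogonal maps of $\mathbb R^J$. Such a form is zero if $r$ is odd. If $r$ is even, it is a multiple of $\mathbb E g^{\otimes r}$, with $g$ standard normal in $\mathbb R^J$.

For odd $r$ we obtain $|U_\nu^B|\lesssim n^{-1/2}(1+|b_J|)$. Lemmas 4.3 and 4.4 finish the proof in this case.

For $r=2d$, take any distinct $j_1,\dots,j_d$ and choose $J$ to contain them, which is possible since $d\le3$. Put $U_{\mathbf j}=n^d\partial_{ij_1}^2\cdots\partial_{ij_d}^2S$ and $c_\nu=\mathbb E\prod_jg_j^{\nu_j}$. The entry of $\mathbb Eg^{\otimes r}$ corresponding to $U_{\mathbf j}$ equals $1$. The same argument therefore gives

$$\|U_\nu-c_\nu U_{\mathbf j}\|_q\lesssim n^{-1/2}.$$

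Let $\Delta_i$ be the Laplacian in row $i$. Then $\Delta_i^dS$ is the average of $U_{\mathbf j}$ over all $d$-tuples, and a fraction $O(1/n)$ of these have a repeated index. Averaging the last bound over $\mathbf j$ yields

$$\|U_\nu-c_\nu\Delta_i^dS\|_q\lesssim n^{-1/2}.\tag{4.4}$$

**Step 2: scaling.** The function $V=\Delta_i^dS$ satisfies the assumptions of Lemma 4.4. Let $B$ be row $i$, and regard $S$ as a function of $u=\Pi x_i$ with the other rows fixed. Gaussian integration by parts in the range of $\Pi$ gives

$$V^B=\mathbb E\big[P(|u|^2)S(u)\big].$$

Here $u$ is standard normal in that space, and $P(|u|^2)=\Delta^d\varphi(u)/\varphi(u)$, with $\varphi$ the density of $u$. The polynomial $P$ satisfies $\mathbb EP(|u|^2)=0$ and $\mathbb EP(|u|^2)^2\le n^C$.

The variable $S^\circ=S(\sqrt n\,u/|u|)$ is independent of $|u|$, so $\mathbb E[P(|u|^2)S^\circ]=0$. Also $|S-S^\circ|\le2K\,\mathbb 1\{|u|^2<n/2\}$. Thus $|V^B|\lesssim e^{-cn}$, and Lemma 4.4 gives $\|V\|_q\lesssim n^{-1/2}$. Combine this with (4.4). ∎

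### 4.4 Proof of Proposition 4.2

A *hybrid* is a matrix in which each entry is taken either from $X$ or from an independent $G$. All the lemmas above apply to every hybrid, with the same constants. Let $Z^*$ be the maximum of $\mathbb E\Psi$ over the finitely many hybrids.

Fix a row $i$ and columns $j\ne l$. Let $\nu$ range over the multi-indices supported in $\{j,l\}$ with $1\le|\nu|\le6$, and set

$$W=\Psi\Big(1+n\sum_\nu U_\nu^2\Big)^3 .$$

Each $\sqrt n\,U_\nu$ has bounded gradient, so $W$ is tame in every entry. By Lemma 4.5, $\mathbb EW\lesssim Z^*$ for every hybrid.

By Faà di Bruno's formula, $\partial^\nu\Psi$ is a sum of terms

$$\psi^{(k)}(S)\,n^{-|\nu|/2}\,U_{\nu_{(1)}}\cdots U_{\nu_{(k)}},\qquad 1\le k\le6 .$$

Since $|\psi^{(k)}|\le\varepsilon^kn^{k/2}\psi$ and $\varepsilon\le1$, we get

$$|\partial^\nu\Psi|\lesssim\varepsilon\,n^{-|\nu|/2}\,W.\tag{4.5}$$

Consider two hybrids that differ only in the entry $(i,j)$. Expand $\Psi$ in this entry about zero. The first two moments agree, so by (4.5) and (4.2) the two values of $\mathbb E\Psi$ differ by at most

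$$C|\mathbb E\chi|+C\varepsilon n^{-2}Z^*,\qquad\chi=\partial_{ij}^3\Psi\big|_{x_{ij}=0}.$$

By (S1), $\Psi$ is even in row $i$. Hence $\chi$ is an odd function of the other entries of that row, and its mean is zero when they are all normal. Replace these entries by normal ones, one at a time, expanding $\chi$ to second order. The remainder at the entry $(i,l)$ involves $\partial_{il}^3\partial_{ij}^3\Psi$. By (4.5), and (4.2) applied to both entries, its expectation is $O(\varepsilon n^{-3}Z^*)$. Summing over $l$ gives $|\mathbb E\chi|\lesssim\varepsilon n^{-2}Z^*$.

Any hybrid $X'$ can be turned into $G$ by at most $pn\le Kn^2$ replacements. Therefore

$$|\mathbb E\Psi(X')-\mathbb E\Psi(G)|\le C\varepsilon Z^* .$$

Taking $X'$ to be the maximizing hybrid gives $Z^*\le2\mathbb E\Psi(G)$ when $c$ is small. Taking $X'=X$ completes the proof. ∎

### 4.5 Proof of Theorem 2.2

By Lemma 4.1, $\|\nabla S\|_F\lesssim1$ and $\|D^2S\|\lesssim1/n$. Also $|S-T|\le2Kp$, and $S(G)=T(G)$ outside an event of probability $Ce^{-cn}$. So the means and variances of $S(G)$ and $T(G)$ differ by exponentially small amounts, and Lemma 5.2 applies to $S(G)$. If the constant $c$ in the theorem is small, then

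$$F(x):=\mathbb P(S(G)>x)=\alpha\big(1+O(e^{-c'n})\big).$$

Put

$$s=\sqrt{\log(e/\alpha)},\qquad\vartheta=sn^{-\beta/2},\qquad\lambda=c_1\sqrt\vartheta\,n^{\beta/2},$$

where $c_1$ is a small constant. The logistic function $\psi_y(t)=(1+e^{-\lambda(t-y)})^{-1}$ satisfies $|\psi_y^{(k)}|\le(C\lambda)^k\psi_y$ for $k\le6$. By Proposition 4.2 and (4.1), for all $y$,

$$|\mathbb E\psi_y(T(X))-\mathbb E\psi_y(S(G))|\lesssim\sqrt\vartheta\;\mathbb E\psi_y(S(G))+e^{-c'n^\beta}.\tag{4.6}$$

The last term is $O(\sqrt\vartheta\,F(x))$, because $\vartheta\ge n^{-\beta/2}$ and $\alpha\ge e^{-cn^\beta}$ with $c$ small.

Together with Lemma 5.2(a), this verifies the assumptions of Lemma 5.1 with $\theta=\sqrt\vartheta/c_1$ and $\eta=C\sqrt\vartheta$. The relative error is $O(\sqrt\vartheta\log(1/\vartheta))=O(\vartheta^{2/5})$, which is (2.4). ∎

### 4.6 Proof of Theorem 2.1

Write $L=\log\det\hat R$. The mean and variance of $\log B_k$ in (2.2) are differences of digamma and trigamma values. Their standard expansions give

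$$\mathbb EL(G)=\mu_n+O(1/n),\qquad\operatorname{Var}L(G)=\sigma_n^2+O(1/n),\qquad\mathbb EL(G)^4\lesssim n^4.\tag{4.7}$$

Here $\sigma_n^2\to-2\log(1-\gamma)-2\gamma>0$, and $\mu_n=\sum_{k<p}\log(1-k/n)+O(1)$.

#### 4.6.1 Sufficiency

Assume (a). By Lemma 5.5 there is $c_0>0$ such that, for both $X$ and $G$, we have $X\Pi X^\top\succeq c_0nI$ outside an event of probability $e^{-cn}$.

Choose a smooth positive $h$ on $[0,\infty)$ with $t\le h(t)\le\max\{t,c_0/2\}$, and put $f=\log h$. By Lemma 5.3, $\operatorname{tr}f(\hat R)$ is $K$-smooth. Let $S$ be its regularization.

Let $E$ be the event that $X\Pi X^\top\succeq c_0nI$ and all $|\Pi x_i|^2\ge n/2$. Then $\mathbb P(E^c)\le Ce^{-cn^\beta}$. On $E$ we have $\hat R\succeq c_0n\operatorname{diag}(|\Pi x_i|^{-2})$. Moreover $0\le f(t)-\log t\le\log_+(c_0/(2t))$. By monotonicity of eigenvalues,

$$0\le S-L\le\Lambda:=\sum_{i=1}^p\log_+\frac{|x_i|^2}{2n}\qquad\text{on }E.\tag{4.8}$$

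In particular, $S(G)=L(G)$ outside an event of probability $Ce^{-cn}$. By (4.7) and Cauchy–Schwarz, $S(G)$ has mean $\mu_n+O(1/n)$ and variance $\sigma_n^2+O(1/n)$. So Lemma 5.2 applies to $\pm S(G)$.

For general data, the probability that $\Lambda>0$ may exceed the level $\alpha$. We therefore estimate $\Lambda$ under the tilted law. Let $\lambda\le c_1n^{\beta/2}$ and $\Psi=\psi_y(\pm S)$. Since $\log\psi_y$ is $\lambda$-Lipschitz, (4.8) gives

$$|\psi_y(\pm L)-\Psi|\le\Psi\,(e^{\lambda\Lambda}-1)\qquad\text{on }E .$$

Write $e^{\lambda\Lambda}=\prod_i(1+w_i)$, where $w_i=\max\{1,|x_i|^2/(2n)\}^\lambda-1$. By Lemma 5.4, $\mathbb P(|x_i|^2>2nt)\le C\exp(-c(nt)^{\beta/2})$ for $t\ge1$. Also $\lambda\log t\le(2\lambda/\beta)t^{\beta/2}$. For small $c_1$ it follows that

$$\mathbb Ew_i=\int_1^\infty\lambda t^{\lambda-1}\,\mathbb P(|x_i|^2>2nt)\,dt\lesssim e^{-c'n^{\beta/2}},$$

where $c'$ does not decrease as $c_1$ decreases.

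By Lemma 4.1(b), resampling the rows in a set $I$ changes $\Psi$ by a factor of at most $e^{2K\lambda|I|}$. Hence

$$\mathbb E\Big[\Psi\prod_{i\in I}w_i\Big]\le\big(e^{2K\lambda}\mathbb Ew_1\big)^{|I|}\,\mathbb E\Psi .$$

Summing over non-empty $I$, and decreasing $c_1$ if necessary,

$$\mathbb E[\Psi(e^{\lambda\Lambda}-1)]\le\big((1+e^{2K\lambda}\mathbb Ew_1)^p-1\big)\mathbb E\Psi\lesssim e^{-cn^{\beta/2}}\,\mathbb E\Psi .$$

With Proposition 4.2, this proves (4.6) with $\pm L(X)$ and $\pm S(G)$ in place of $T(X)$ and $S(G)$. The argument of Section 4.5 now gives (2.3), and hence (b).

#### 4.6.2 Necessity

Suppose that (a) fails, so that

$$\liminf_{t\to\infty}t^{-\beta}\log\big(1/\mathbb P(|\xi|>t)\big)=0 .$$

Fix a large constant $A$. Along a subsequence of $n$ there are $\delta=\delta_n\to0$ with $\delta\ge n^{-\beta/2}$ and

$$\mathbb P(|\xi|>A\sqrt n)\ge\exp(-\delta n^{\beta/2}).$$

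Put $d=\lceil\sqrt\delta\,n^{\beta/2}\rceil$. Then $d\to\infty$ and $d^2=o(n^\beta)$.

Consider the event that $|x_{i1}|>A\sqrt n$ and $\sum_{j\ge2}x_{ij}^2\le2n$ for all $i\le d+1$. Its probability is at least

$$\big(\tfrac12e^{-\delta n^{\beta/2}}\big)^{d+1}=e^{-o(d^2)}.$$

On this event, the angle between each of $y_1,\dots,y_{d+1}$ and the line through $\Pi e_1$ has sine at most $2/A$. So each of $y_2,\dots,y_{d+1}$ is within $4/A$ of the line through $y_1$. By Fischer's inequality,

$$\det\hat R\le(4/A)^{2d}\det\hat R',$$

where $\hat R'$ is the correlation matrix of the other $p-d-1$ rows. It is independent of the event.

We next bound $\mathbb E\det\hat R'$. By exchangeability, $\mathbb Ey_iy_i^\top$ acts on $\mathbf 1^\perp$ as a scalar of size at most $1/(n-1)$. Its eigenvalue on $\mathbf 1$ is $\mathbb E\langle y_i,\mathbf 1\rangle^2/n$. This is zero in the centered case. In the non-centered case it is $O(1/n)$, since

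$$\mathbb E\langle y_i,\mathbf 1\rangle^2\le2+n\,\mathbb P(|x_i|^2<n/2)\lesssim1 ,$$

where the probability is exponentially small by truncation. Thus $\mathbb E|Py_i|^2\le1-k/n+C/n$ for every orthogonal projection $P$ of rank $n-k$. Writing the determinant as a product of squared distances, we obtain

$$\mathbb E\det\hat R'\le CC_1^de^{\mu_n},$$

with $C_1$ depending only on $\gamma$. Choose $A$ so that $C_1(4/A)^2\le e^{-2}$. Markov's inequality gives

$$\mathbb P(L\le\mu_n-d)\ge e^{-o(d^2)}.$$

For normal data, $L(G)=S(G)$ outside an event of probability $Ce^{-cn}$. The function $S$ has a bounded Lipschitz constant, and $\mathbb ES(G)=\mu_n+o(1)$. Gaussian concentration therefore gives

$$\mathbb P(L(G)\le\mu_n-d)\le\alpha_n:=e^{-c_2d^2}$$

for some $c_2>0$. Hence $q_n(\alpha_n)\ge\mu_n-d$ and $\log(1/\alpha_n)=o(n^\beta)$, while $\mathbb P(L\le q_n(\alpha_n))/\alpha_n\to\infty$ along the subsequence. So (b) fails. ∎

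### 4.7 Proof of Theorem 2.3

In both cases, $S(G)$ has mean $m_n+O(1/n)$ and variance $v_n^2+O(1/n)$. It equals $T(G)$ outside an event of probability $Ce^{-cn}$. Shifting $x$ by $O((1+x)/n)$ multiplies $1-\Phi(x)$ by $1+o(1)$ in the stated range. Lemma 5.2(b) thus proves the assertion for normal data.

The probabilities involved are at least $\exp(-C(1+x_n^2))=\exp(-o(n^\beta))$. So the argument giving (2.4) and (2.3) transfers the assertion to $X$. ∎

## 5 Auxiliary results

The first lemma passes from logistic test functions to tail probabilities.

**Lemma 5.1.** *Let $S$ be a real and $L$ an extended real random variable. Put $F(y)=\mathbb P(S>y)$ and suppose $F(x)>0$. Let $s\ge1$, $\theta,\eta\in(0,1]$, $\lambda=s/\theta$ and $\psi_y(t)=(1+e^{-\lambda(t-y)})^{-1}$. Assume that*

*(i) $|F(x+u)/F(x)-1|\le A(s|u|+\eta)e^{As|u|}$ for all $u\in\mathbb R$;*

*(ii) $|\mathbb E\psi_y(L)-\mathbb E\psi_y(S)|\le\eta\,(\mathbb E\psi_y(S)+F(x))$ whenever $\lambda|y-x|\le\log(1/\theta)$.*

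*If $\theta$ is small enough in terms of $A$, then $\mathbb P(L>x)$ and $\mathbb P(L\ge x)$ both equal $F(x)\big(1+O(\eta+\theta\log(1/\theta))\big)$, with a constant depending only on $A$.*

*Proof.* Put $a=\log(1/\theta)$. If $\zeta$ is a standard logistic variable, then $\mathbb E\psi_y(S)=\mathbb EF(y+\zeta/\lambda)$. For $\lambda|y-x|\le a$, apply (i) with $s|u|\le\theta(a+|\zeta|)$ to get

$$\mathbb E\psi_y(S)=F(x)(1+O(\eta+\theta a)).\tag{5.1}$$

By (ii), the same holds for $\mathbb E\psi_y(L)$. Now take expectations in

$$\psi_{x+a/\lambda}(t)-2e^{-a}\psi_x(t)\le\mathbb 1\{t>x\}\le\mathbb 1\{t\ge x\}\le(1+e^{-a})\psi_{x-a/\lambda}(t).\qquad∎$$

**Lemma 5.2.** *Let $S$ be a $C^2$ function of a standard normal vector, with $|\nabla S|\lesssim1$, $\|D^2S\|\lesssim1/n$ and $\sigma^2=\operatorname{Var}S\gtrsim1$. Put $F(y)=\mathbb P(S>y)$.*

*(a) If $F(x)\ge e^{-n}$ and $s\ge1$ satisfies $s^2\gtrsim\log(e/F(x))$, then for all $u\in\mathbb R$,*

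$$|F(x+u)/F(x)-1|\lesssim(s|u|+e^{-n})e^{Cs|u|}.$$

*(b) If $x_n=o(n^{1/3})$, then $F(\mathbb ES+\sigma x)/(1-\Phi(x))\to1$ uniformly in $0\le x\le x_n$.*

*Proof.* Let $g,g'$ be independent standard normal vectors and define

$$\Gamma(g)=\int_0^\infty e^{-t}\,\big\langle\nabla S(g),\ \mathbb E_{g'}\nabla S\big(e^{-t}g+\sqrt{1-e^{-2t}}\,g'\big)\big\rangle\,dt .$$

Gaussian integration by parts (Chatterjee, 2009) gives

$$\mathbb E[(S-\mathbb ES)\phi(S)]=\mathbb E[\Gamma\phi'(S)]\tag{5.2}$$

for $\phi\in C^1$ with bounded derivative. By bounded pointwise approximation, (5.2) also holds when $\phi'$ is the indicator of a bounded interval.

We have $\mathbb E\Gamma=\sigma^2$, $|\Gamma|\lesssim1$ and $|\nabla\Gamma|\lesssim1/n$. By Gaussian concentration, $V=S-\mathbb ES$ and $V=n(\Gamma-\sigma^2)$ are subgaussian with bounded constants. Integrating the tail bound, for either $V$ and any random $w\in[0,1]$ with $\mathbb Ew>0$,

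$$\mathbb E[|V|w]\lesssim\mathbb Ew\,\sqrt{\log(e/\mathbb Ew)} .\tag{5.3}$$

Also $\mathbb P(\Gamma<\sigma^2/2)\le2e^{-cn^2}$.

(a) For $y\le x$ and $\delta>0$, use (5.2) with $\phi(t)=\min\{(t-y)_+,\delta\}$. With (5.3) this gives

$$F(y)-F(y+\delta)\lesssim\delta\,\mathbb E\big[|S-\mathbb ES|;\,S>y\big]+e^{-cn^2}\lesssim(\delta s+e^{-n})F(y).$$

Taking $y=x$ proves the claim for $u\ge0$. For $\delta\le c/s$, the same inequality gives

$$F(y)\le\big(1+C(\delta s+e^{-n})\big)F(y+\delta).$$

For $u<0$, iterate this over $\lceil s|u|/c\rceil$ equal steps.

(b) Put $W=(S-\mathbb ES)/\sigma$, and let $Z$ be an independent standard normal variable. The law of $Z$ satisfies (i) of Lemma 5.1 with $s=1+x$ and any $\eta>0$. Take $\theta=((1+x_n)^3/n)^{1/4}$ and $\lambda=s/\theta$.

For $\lambda|y-x|\le\log(1/\theta)$, let $W_t=\sqrt t\,W+\sqrt{1-t}\,Z$ and $h(t)=\mathbb E\psi_y(W_t)$. By (5.2) and (5.3),

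$$|h'(t)|=\tfrac12\big|\mathbb E[(\Gamma/\sigma^2-1)\psi_y''(W_t)]\big|\lesssim\frac{\lambda^2}n\,h(t)\sqrt{\log(e/h(t))} .$$

So $\sqrt{\log(e/h)}$ has derivative $O(\lambda^2/n)$. By (5.1), its value at $t=0$ is $O(s)$. Therefore

$$\big|\log\big(h(1)/h(0)\big)\big|\lesssim\frac{\lambda^2}n\Big(s+\frac{\lambda^2}n\Big)\lesssim\theta^2\to0 .$$

Apply Lemma 5.1 with $W$ and $Z$ in place of $L$ and $S$. ∎

**Lemma 5.3.** *Suppose that $g(t)=f(t^2)$ is smooth on $\mathbb R$ and $g^{(r)}\in L^1(\mathbb R)$ for $2\le r\le11$. Then $\operatorname{tr}f(\hat R)$ is $K$-smooth, with $K$ depending only on $f$.*

*Proof.* Condition (S1) is clear. Put

$$\mathbf Y=\begin{pmatrix}0&Y\\Y^\top&0\end{pmatrix},$$

and define $\mathbf A$ from $A$ in the same way. Up to an additive constant, $H(Y)=\operatorname{tr}f(YY^\top)$ equals $\frac12\operatorname{tr}g(\mathbf Y)$. So $DH[A]=\frac12\operatorname{tr}(g'(\mathbf Y)\mathbf A)$, and the spectral norm of $\nabla H$ is at most $\sup|g'|<\infty$.

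Write $g''(t)=\int\kappa(u)e^{iut}du$, where $|\kappa(u)|\lesssim(1+|u|)^{-9}$. Then $g'(t)=\int\kappa(u)(e^{iut}-1)(iu)^{-1}du$. Duhamel's formula gives, for $k\ge1$,

$$\|D^ke^{iu\mathbf Y}[\mathbf A_1,\dots,\mathbf A_k]\|_F\le|u|^k\prod_s\|\mathbf A_s\|_F .$$

Hence $\|D^rH\|\lesssim\int|u|^{r-2}|\kappa(u)|\,du<\infty$ for $2\le r\le9$. ∎

The next estimate is classical.

**Lemma 5.4.** *Let $u_1,\dots,u_n$ be independent and centered, with $\mathbb E\exp(|u_j|^b/M)\lesssim1$ for some $b\in(0,1]$. Then $\mathbb P(|\sum_ju_j|>y)\le Ce^{-cy^b}$ for $y\ge n/2$.*

*Proof.* Put $\bar u_j=\min\{u_j,y\}$ and $t=cy^{b-1}$, with $c$ small. Since $t\bar u_j\le c|u_j|^b$ and $\mathbb E\bar u_j\le0$, we have $\mathbb Ee^{t\bar u_j}\le e^{Ct^2}$. Thus

$$\mathbb P\Big(\sum_ju_j>y\Big)\le Cne^{-y^b/M}+e^{-ty+Cnt^2},$$

and $Cnt\le y/2$. The same argument applies to $-u_j$. ∎

Finally, we use the following theorem of Tikhomirov (2016). For $\delta>1$ and $b>0$ there are $u,v,N_0>0$ with the following property. Let $N\ge\max\{N_0,\delta p\}$, let $A$ be an $N\times p$ matrix with i.i.d. entries satisfying $\sup_t\mathbb P(|a_{11}-t|\le1)\le1-b$, and let $B$ be deterministic. Then

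$$\mathbb P\big(s_{\min}(A+B)\le u\sqrt N\big)\le e^{-vN}.$$

After rescaling, this applies to every non-degenerate law.

**Lemma 5.5.** *In the setting of Theorem 2.1 there are $c_0,c>0$ such that, for large $n$, $X\Pi X^\top\succeq c_0nI$ with probability at least $1-e^{-cn}$.*

*Proof.* It suffices to treat the centered case, since the centering projection is dominated by $I$. Split $X=(X_1,X_2)$ into $n_1$ and $n_2$ columns, with $n_2\asymp n$ and $\limsup p/n_1<1$. Let $m$ be the mean of the columns of $X_2$.

For $a\in\mathbb R^p$, let $t$ be the mean of the coordinates of $X^\top a$. Then $|t-\langle a,m\rangle|\le|\Pi X^\top a|/\sqrt{n_2}$, and so

$$|(X_1-m\mathbf 1^\top)^\top a|\le\big(1+\sqrt{n_1/n_2}\big)\,|\Pi X^\top a| .$$

Apply Tikhomirov's theorem to $X_1^\top-\mathbf 1m^\top$, conditionally on $X_2$. ∎
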